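\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\ls}{ls}
\DeclareMathOperator{\rb}{rb}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inc}{inc}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Restricted growth functions, sorting, and Motzkin paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A restricted growth function (RGF) is a word in which the letters $1,2,3,\dots$ make their first appearances in that order. Campbell, Dahlberg, Dorward, Gerhard, Grubb, Purcell, and Sagan proved that the Wachs--White statistic $\lb$ on RGFs avoiding $1221$, and both $\lb$ and $\rs$ on RGFs avoiding $1212$, are distributed like area on two-colored Motzkin paths. We give a short bijective proof. For $\lb$, the heights of the path are the prefix maxima of the word minus the letters of the word in sorted order. The word is recovered greedily, by taking the smallest available letter for $1221$ and the largest for $1212$. A variant handles $\rs$, and the same authors' theorem on Gaussian polynomials follows by restriction.
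\end{abstract}

\section{Introduction}

Wachs and White~\cite{ww} studied four statistics on set partitions, encoded as restricted growth functions. Campbell et al.~\cite{cam} examined these statistics on pattern avoidance classes and found that three of the resulting distributions agree with that of area on two-colored Motzkin paths. Our aim is to derive this theorem from one elementary lemma.

We first fix notation. Throughout, $n\ge1$ and $[k]=\{1,\dots,k\}$. A word $w=w_1\dots w_n$ of positive integers is a \emph{restricted growth function} (RGF) if it starts with $1$ and no letter exceeds the maximum of the earlier ones by more than one. So the letters in any prefix form a set $[k]$, and their first occurrences come in increasing order. Write $R_n$ for the set of RGFs of length $n$. A \emph{copy} of a pattern $v$ in $w$ is a subword order isomorphic to $v$, and $R_n(v)$ consists of the $w\in R_n$ which \emph{avoid} $v$, that is, have no such copy. For instance, $w=121334511$ avoids $1212$, while its subword $1331$ is a copy of $1221$.

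Let $\lb(w_i)$ be the number of distinct letters which are left of position $i$ and bigger than $w_i$, and put $\lb(w)=\sum_i\lb(w_i)$. Exchanging ``left'' for ``right'' or ``bigger'' for ``smaller'' gives $\ls$, $\rb$, and $\rs$. The word above has $\lb(w)=9$ and $\rs(w)=5$. Set
$$
\LB_n(v)=\sum_{w\in R_n(v)}q^{\lb(w)}
\qquad\text{and}\qquad
\RS_n(v)=\sum_{w\in R_n(v)}q^{\rs(w)}.
$$

A \emph{two-colored Motzkin path} $P=s_1\dots s_{n-1}$ goes from $(0,0)$ to $(n-1,0)$ without passing below the horizontal axis. Each $s_i$ is an up step $U=(1,1)$, a down step $D=(1,-1)$, or a step $(1,0)$ colored $a$ or $b$. Let $\cM^2_{n-1}$ be the set of these paths, let $\area(P)$ be the area between $P$ and the axis, and put $M_{n-1}(q)=\sum_{P\in\cM^2_{n-1}}q^{\area(P)}$. Here is the result to be proved.

\begin{thm}[\cite{cam}]\label{main}
For $n\ge1$ we have
$$
\LB_n(1221)=\LB_n(1212)=\RS_n(1212)=M_{n-1}(q).
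$$
Moreover, each of the three classes has an explicit bijection with $\cM^2_{n-1}$ taking the relevant statistic to area.
\end{thm}

The longest part of the argument in~\cite{cam} concerns $1221$. A map $\beta$ from paths to words is defined by dissecting the region under a path. It is shown to be injective by induction, using an auxiliary map and three lemmas which locate the first return of the path inside the word. Separate arguments treat the two statistics on $R_n(1212)$, and surjectivity comes each time from the known Catalan enumerations. We go from words to paths instead, and need no dissection, path decomposition, or prior enumeration.

Several ingredients have appeared before. Simion~\cite{sim} proved $\LB_n(1212)=\RS_n(1212)$ in the language of noncrossing partitions. Lin and Fu~\cite{lf} revisited her work using RGFs and Motzkin paths. It is well known that a noncrossing partition is determined by its block minima together with either its block sizes or its block maxima, and our treatment of $\rs$ is a version of the usual path encoding by minima and maxima; see Flajolet~\cite{fla}. Obtaining noncrossing and nonnesting objects from opposite extreme choices is also a familiar device~\cite{kz}. For the patterns at hand, compare the fillings of Ferrers diagrams used by Jel\'inek and Mansour~\cite{jm} and by Kim~\cite{kim}. Finally, \cite[Lemma 6.3]{cam} is equivalent to half of our Lemma~\ref{greedy}, and \cite[Lemma 6.4]{cam} says that $\lb$ depends only on the prefix maxima and the multiset of letters. The simplification comes from noticing that these two pieces of data already \emph{are} a two-colored Motzkin path, of area $\lb$. None of the results just mentioned will be assumed.

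Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. In Section~\ref{cons} we check that our maps are the inverses of those in~\cite{cam}, and then read off that paper's companion results for other patterns. Some remarks and questions are collected in Section~\ref{cop}.

\section{The patterns $1221$ and $1212$}\label{proof}

\subsection{Paths and layered words}

Call an RGF \emph{layered} if it is weakly increasing. Such a word starts at $1$ and grows by $0$ or $1$ at each step. A path $P\in\cM^2_{n-1}$ determines two layered RGFs $x,y$ of length $n$, and is determined by them, through the table
$$
\begin{array}{c|cccc}
s_i & U & D & a & b\\ \hline
x_{i+1}-x_i & 1&0&0&1\\
y_{i+1}-y_i & 0&1&0&1
\end{array}
$$
The $i$th vertex of $P$ has height $h_i=x_i-y_i$. So we may identify $\cM^2_{n-1}$ with the set of pairs $(x,y)$ of layered RGFs of length $n$ such that $x_n=y_n$ and $x_i\ge y_i$ for all $i$. Since $h_1=h_n=0$, adding up the trapezoids under the steps gives
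\begin{equation}\label{area}
\area(x,y)=\sum_{i=1}^n(x_i-y_i).
\end{equation}
This is the classical dictionary between such paths and pairs of noncrossing lattice paths; see~\cite{dv} or~\cite[Section 2]{dfnw}. Figure~\ref{fig} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw[dashed] (0,0)--(8,0);
\draw[thick] (0,0)--(1,1)--(2,1)--(3,2)--(4,1)--(5,1)--(6,2)--(7,1)--(8,0);
\node at (1.5,1.3) {$a$};
\node at (4.5,1.3) {$b$};
\node at (-1,-.6) {$x$:};
\node at (-1,-1.2) {$y$:};
\foreach \pos/\xx/\yy in {0/1/1,1/2/1,2/2/1,3/3/1,4/3/2,5/4/3,6/5/3,7/5/4,8/5/5}
{\node at (\pos,-.6) {$\xx$}; \node at (\pos,-1.2) {$\yy$};}
\end{tikzpicture}
\caption{The path $UaUDbUDD$, of area $9$, as a pair of layered words}\label{fig}
\end{figure}

Given $w\in R_n$, define
$$
m_i=\max\{w_1,\dots,w_i\}
\qquad\text{and}\qquad
A_i=\{c\in[m_i]\ :\ c\text{ occurs in }w_i\dots w_n\}.
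$$
Note that $m=m_1\dots m_n$ is a layered RGF and that $w_i\in A_i$. Position $i$ is a \emph{repeat} if the letter $w_i$ has occurred earlier, that is, if $i>1$ and $m_i=m_{i-1}$. At any other position $w_i=m_i$. Our two patterns can now be described together.

\begin{lem}\label{greedy}
An RGF $w$ avoids $1221$ if and only if $w_i=\min A_i$ at every repeat $i$. It avoids $1212$ if and only if $w_i=\max A_i$ at every repeat $i$.
\end{lem}

\begin{proof}
Suppose $i$ is a repeat and $c\in A_i$ differs from $w_i$. The first occurrences of $c$ and $w_i$ both precede position $i$, with the smaller letter coming first. Followed by $w_i$ and a later $c$, they form a copy of $1221$ if $c<w_i$, and of $1212$ if $c>w_i$.

Conversely, suppose a copy of $1221$ (respectively $1212$) has its third letter at position $i$. Then $i$ is a repeat, and the fourth letter is an element of $A_i$ smaller (respectively larger) than $w_i$.
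\end{proof}

\subsection{The statistic $\lb$}

Let $u$ be the weakly increasing rearrangement of $w\in R_n$. It is a layered RGF with $u_n=m_n$. Also $u_i\le m_i$, because the $i$ letters $w_1,\dots,w_i$ are all at most $m_i$. Thus
$$
\Phi(w)=(m,u)
$$
is a path in $\cM^2_{n-1}$.

\begin{thm}\label{lbthm}
We have $\area(\Phi(w))=\lb(w)$ for all $w\in R_n$, and $\Phi$ maps each of $R_n(1221)$ and $R_n(1212)$ bijectively onto $\cM^2_{n-1}$.
\end{thm}

\begin{proof}
The letters left of $w_i$ and bigger than it are $w_i+1,\dots,m_i$. So by~\eqref{area},
$$
\lb(w)=\sum_i(m_i-w_i)=\sum_i(m_i-u_i)=\area(\Phi(w)).
$$

Now fix a path $(x,y)$. Its preimages under $\Phi$ are the rearrangements of $y$ whose word of prefix maxima is $x$; these are RGFs because $x$ is one. Build such a word from left to right, drawing letters from $y$ without replacement.
\begin{enumerate}
\item If $i=1$ or $x_i>x_{i-1}$, we must draw $x_i$. This letter occurs in $y$ since $x_i\le x_n=y_n$, and it is unused since all letters drawn so far are smaller.
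\item Otherwise $i$ is a repeat, and we may draw any unused letter which is at most $x_i$. There is one, since $y_1,\dots,y_i\le x_i$ and only $i-1$ letters have been drawn.
\end{enumerate}
So the process never gets stuck. In the second case the unused letters are those which will fill positions $i,\dots,n$. Hence the values on offer form the set $A_i$ of the finished word, whatever choices are made later. By Lemma~\ref{greedy}, exactly one outcome avoids $1221$, namely the one where we always draw the smallest value. Likewise exactly one avoids $1212$, the one where we always draw the largest.
\end{proof}

For the path in Figure~\ref{fig}, the two outcomes are $121314513\in R_9(1221)$ and $121334511\in R_9(1212)$. Both have $\lb=9$.

\subsection{The statistic $\rs$}

For $\rs$ we replace the sorted word by a record of last occurrences. Given $w\in R_n$, let $\ell_i$ be one more than the number of letters whose last occurrence precedes position $i$. Then $\ell=\ell_1\dots\ell_n$ is a layered RGF with $\ell_n=m_n$. Deleting those letters from $[m_i]$ leaves $A_i$, so
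\begin{equation}\label{Ai}
A_i=[m_i]\setminus\{w_j\ :\ j<i,\ \ell_{j+1}>\ell_j\}
\qquad\text{and}\qquad
|A_i|=m_i-\ell_i+1.
\end{equation}
As $A_i$ is nonempty we have $\ell_i\le m_i$, and thus
$$
\Psi(w)=(m,\ell)
$$
is also a path in $\cM^2_{n-1}$.

\begin{thm}\label{rsthm}
The map $\Psi:R_n(1212)\to\cM^2_{n-1}$ is a bijection, and $\area(\Psi(w))=\rs(w)$ for all $w\in R_n(1212)$.
\end{thm}

\begin{proof}
Let $w\in R_n(1212)$. Then $w_i=\max A_i$ for every $i$, by Lemma~\ref{greedy} at repeats and because $w_i=m_i$ elsewhere. So the letters right of $w_i$ and smaller than it are precisely the other elements of $A_i$. By~\eqref{Ai} we get $\rs(w_i)=m_i-\ell_i$, and summing gives $\rs(w)=\area(\Psi(w))$.

Again by~\eqref{Ai}, the path $(m,\ell)$ and the prefix $w_1\dots w_{i-1}$ determine $A_i$, and hence $w_i$. So $\Psi$ is injective on $R_n(1212)$. The two sets have the same size by Theorem~\ref{lbthm}, so $\Psi$ is a bijection.
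\end{proof}

The path in Figure~\ref{fig} is $\Psi(122324541)$, and this word has $\rs=9$. Theorems~\ref{lbthm} and~\ref{rsthm} together prove Theorem~\ref{main}.

\section{Consequences}\label{cons}

\subsection{The original bijections}

Theorems 5.7 and 6.8 of~\cite{cam} assert that two particular maps, $\psi$ and $\beta$, are bijections taking area to $\rs$ and $\lb$, respectively. To recover those statements as well, we recall the definitions.

For an RGF $v$, let $\inc(v)$ be the result of sorting the letters at the repeats of $v$ into weakly increasing order. Fix a path $P=(x,y)$. If $s_i=D$, let $s_{p(i)}$ be its paired up step, the last earlier up step starting at height $h_{i+1}$. If $s_i=a$, let $p(i)=i$. Thus $p$ matches the $D$- and $a$-steps bijectively with the $U$- and $a$-steps. Let $N_i$ count the $U$- and $b$-steps $s_t$ with $p(i)\le t<i$. (In~\cite{cam}, $h_{p(i)}$ is called the level of $s_i$, and for a down step $N_i$ is expressed as an area.)

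Define words $w$ and $v$ which start with $1$. If $s_i$ is $U$ or $b$, each gets one more than its current maximum in position $i+1$. Otherwise,
$$
w_{i+1}=w_{p(i)}
\qquad\text{and}\qquad
v_{i+1}=\max\{v_1,\dots,v_i\}-h_{p(i)}-N_i.
$$
Then $\psi(P)=w$ and $\beta(P)=\inc(v)$.

\begin{prop}\label{same}
For any RGF $v$, the word $\inc(v)$ is the unique $1221$-avoiding RGF with the same image under $\Phi$ as $v$. Furthermore, $\beta$ is the inverse of $\Phi:R_n(1221)\to\cM^2_{n-1}$, and $\psi$ is the inverse of $\Psi:R_n(1212)\to\cM^2_{n-1}$.
\end{prop}

\begin{proof}
The $1221$-avoiding word $w$ with $\Phi(w)=\Phi(v)$ comes from $v$ by permuting the letters at the repeats. These letters weakly increase in $w$, since repeats $i<j$ with $w_j<w_i$ would give $w_j\in A_i$, contrary to Lemma~\ref{greedy}. So $w=\inc(v)$.

Now let $v$ be the word built from $P=(x,y)$ above. Its word of prefix maxima is $x$. If $s_i$ is $D$ or $a$ and $j=p(i)$, then
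$$
v_{i+1}=x_i-(x_j-y_j)-(x_i-x_j)=y_j.
$$
Here $j$ runs once over the indices with $y_{j+1}=y_j$, so $v$ is a rearrangement of $y$. Hence $\Phi(v)=P$, and the claim about $\beta$ follows from the first paragraph.

Finally, let $w\in R_n(1212)$ have $\Psi(w)=P$. View $A_i$ as a stack, of size $h_i+1$, with its largest element $w_i$ on top. By~\eqref{Ai}, a step $U$ pushes the next new letter, $b$ replaces the top by the next new letter, $D$ pops the top, and $a$ does nothing. So a down step restores the stack as it was just before the paired up step. Thus $A_{i+1}=A_{p(i)}$ and $w_{i+1}=w_{p(i)}$ whenever $s_i$ is $D$ or $a$, which shows that $w=\psi(P)$.
\end{proof}

\subsection{Combinations with other patterns}

An RGF avoids $1^j=11\dots1$ exactly when no letter occurs $j$ times, and it avoids $12\dots j$ exactly when its maximum is less than $j$. So the next result, with Theorem~\ref{main}, yields all the equalities in \cite[Corollaries 6.14 and 6.15]{cam}. Its second part is due to Simion~\cite{sim}; see also~\cite{lf}.

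\begin{cor}\label{refine}
We have the following.
\begin{enumerate}
\item The map $\inc:R_n(1212)\to R_n(1221)$ is a bijection preserving $\lb$, $\ls$, and the multiset of letters.
\item Over the words in $R_n(1212)$ with maximum $k$, the statistics $\lb$ and $\rs$ are equidistributed, and so are $\ls$ and $\rb$.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from Theorem~\ref{lbthm}, Proposition~\ref{same}, and the fact that $\ls(w_i)=w_i-1$ in any RGF.

For the second, both $\Phi$ and $\Psi$ match these words with the paths $(x,y)$ having $x_n=k$. This settles $\lb$ and $\rs$. Since $w_i=\max A_i$, the letters right of $w_i$ and bigger than it are $m_i+1,\dots,k$. So if $\Phi(w)=(x,y)$ then
\begin{equation}\label{lsrb}
\ls(w)=\sum_i(y_i-1)
\qquad\text{and}\qquad
\rb(w)=\sum_i(k-x_i).
\end{equation}
These sums are exchanged by the involution $(x,y)\mapsto(x',y')$ on such paths given by $x'_i=k+1-y_{n+1-i}$ and $y'_i=k+1-x_{n+1-i}$.
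\end{proof}

\subsection{Patterns of length $3$}

Recall that the Gaussian polynomial $\gauss{n-1}{k-1}_q$ counts, by size, the integer partitions with at most $n-k$ parts, each at most $k-1$. Fixing one of the two words in a path gives \cite[Theorem 2.1]{cam}.

\begin{cor}
For $n\ge1$ we have
$$
\LB_n(112)=\RS_n(112)=\LB_n(122)=\sum_{k=1}^n\gauss{n-1}{k-1}_q.
$$
\end{cor}

\begin{proof}
Consider words of length $n$ and maximum $k$. A layered one, $z$, is specified by the letters at its $n-k$ repeats, which form an arbitrary multiset on $[k]$. It lies entrywise between $z^-=1\dots12\dots k$ and $z^+=12\dots k\dots k$. The area of $(z^+,z)$ is the sum of $k-c$ over the elements $c$ of the multiset, and the area of $(z,z^-)$ is the sum of $c-1$. So each of these two families of paths has area generating function $\gauss{n-1}{k-1}_q$.

If $w$ avoids $112$, then it avoids $1212$ and no repeat precedes a first occurrence, so $m=z^+$. Conversely, if $m=z^+$ and a copy of $112$ has its second letter at position $i$, then $m_i=k$. The third letter is therefore in $A_i$, and $w$ contains $1212$ by Lemma~\ref{greedy}. So both $\Phi$ and $\Psi$ match the words avoiding $112$ with the paths $(z^+,z)$.

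Similarly, $w$ avoids $122$ if and only if no letter other than $1$ is repeated, that is, $u=z^-$. Such a word avoids $1212$, so $\Phi$ matches these words with the paths $(z,z^-)$. Now sum over $k$.
\end{proof}

\section{Comments and open problems}\label{cop}

We close with one observation and two questions.

\medskip

(1) {\bf The statistics $\ls$ and $\rb$ on paths.} Campbell et al.\ asked for a statistic on two-colored Motzkin paths having the distribution of $\ls$ and $\rb$ on $R_n(1212)$. By~\eqref{lsrb}, the map $\Phi$ takes $\rb$ to the sum of the indices $i$ for which $s_i$ is $U$ or $b$. Related correspondences can be found in~\cite{lf}.

\medskip

(2) {\bf Right statistics for $1221$.} Our formulas for $\rs$ and $\rb$ depend on $w_i$ being the largest element of $A_i$, so they do not carry over to $R_n(1221)$. Do these two statistics have equally simple descriptions on that class in terms of $\Phi(w)$?

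\medskip

(3) {\bf Longer patterns.} Jel\'inek and Mansour~\cite{jm} showed that $12\dots k12\dots k$ and $12\dots kk\dots21$ are avoided by equally many RGFs of each length. For $k\ge3$, can the two classes be matched by a direct rule for drawing letters, as in the proof of Theorem~\ref{lbthm}?

\end{document}
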